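\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spo}{\mathfrak{spo}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}

\begin{document}

\title[Cohomology with coefficients in differential operators]{Cohomology of Ortho-symplectic Lie Superalgebras with Coefficients in Differential Operators}
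\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of $\osp(n|2)$ with coefficients in the differential operators between weighted densities on $\R^{1|n}$ is determined for every $n$, in every degree and at all weights. The same is done for the contact projective superalgebras $\spo(2\ell+2|n)$ and the conformal superalgebras $\osp(p+1,q+1|2r)$. For a wider class of flag superspaces, including some of exceptional type, the cohomology is obtained from a Milnor fibre at all but finitely many weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
In \cite{Le}, Lecomte computed the cohomology of the projective algebra $\mathfrak{sl}(m+1)$ with coefficients in the differential operators between two modules of densities on $\R^m$. Such cohomology consists of the invariant operators in degree $0$. It describes the infinitesimal deformations of modules of symbols in degree $1$, and contains the obstructions in degree $2$.

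The super analogue of the case $m=1$ is the action of $\osp(n|2)$ on the contact superline $\R^{1|n}$. For $n=1$, the first cohomology was found by Basdouri and Ben Ammar \cite{BB1}, and the whole cohomology by Arnal, Ben Ammar and Dali \cite{ABD}. For $n=2$, the first cohomology is due to Ben Fraj and Boujelben \cite{BFB}. The higher degrees were obtained only recently by Ben Ammar and Mtawaa \cite{BM}, who use that the enveloping algebra of the nilradical is then a quadratic monomial algebra. For $n\geq3$, Ben Fraj, Jabeur and Safi determined the first cohomology (see \cite[Theorem 3.1]{BB2}), and some nonzero classes of degree $2$ were found in \cite{BB2}.

To our knowledge, the cohomology in degrees $\geq2$ has remained undetermined for every $n\geq3$. We solve this problem here. In fact we treat the contact superspaces $\R^{2\ell+1|n}$ and the conformal superspaces $\R^{m|2r}$, $m\geq1$, in all dimensions.

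\subsection{}
The problem amounts to computing all Ext groups between two scalar generalized Verma modules. For Lie algebras and regular integral weights much is known about such groups. Shelton \cite{Sh} computed them for Hermitian symmetric pairs, which covers the purely even conformal case at those weights. Also, Beilinson--Bernstein localization expresses the Ext groups between Verma modules through the cohomology of open Richardson varieties (see \cite{RSW}).

Two difficulties arise in the super case. Finite dimensional modules over the Levi subalgebra need not be completely reducible. Moreover, as soon as the Levi subalgebra has an isotropic root, all the highest weights in question are atypical, so the equivalences available for typical weights do not apply.

\subsection{}
The Casimir element leaves a single family of groups $X(k)$, $k\in\C$, to be found. Tensoring with the natural representation gives maps $X(k+1)\to X(k)$, which are bijective except for at most four values of $k$. This is the translation principle of Jantzen and Zuckerman \cite{Ja,Zu}, which Eastwood and Rice \cite{ER} applied to conformally invariant operators.

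The main point is that these maps are dual to multiplication by one polynomial $\varphi$. In the even case, $\varphi$ is the semi-invariant whose powers were related to Verma modules by Kashiwara \cite{Ka} and Gyoja \cite{Gy}. Translating infinitely often inverts $\varphi$. On the open set $\varphi\neq0$ the nilradical spans the tangent bundle freely, and the computation reduces to the de Rham cohomology of an ordinary variety. Neither complete reducibility nor typicality is needed.

\subsection{}
Theorems \ref{contact} and \ref{conformal} give the complete answers in the contact and conformal cases, and Corollary \ref{line} spells out the case of $\osp(n|2)$. Theorem \ref{general} applies to many more flag superspaces, but for these it leaves finitely many pairs of weights undetermined.

Section 2 fixes the setting. Section 3 contains the reduction to generalized Verma modules. In Section 4 we study the translation maps and their limit. The formulae are derived in Section 5.

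\section{Preliminaries}

We work over $\C$. Exterior and symmetric powers are taken in the super sense, and $\Hom$ contains maps of both parities. For the cohomology of Lie superalgebras and the Hochschild--Serre spectral sequence we refer to \cite{Fu}. We write $P_{\mathfrak a}(t)=\sum_i\dim H^i(\mathfrak a;\C)\,t^i$.

\subsection{Graded Lie superalgebras}\label{setting}
Let $\g$ be a finite dimensional Lie superalgebra with a non-degenerate even invariant supersymmetric form $(\ ,\ )$, and let $E$ be a finite dimensional $\g$-module. Assume that $\g_{\bar0}$ is the Lie algebra of a connected reductive group $G$, and that its actions on $\g$ and $E$ integrate to $G$.

Fix a maximal torus $T\subset G$ and an element $h\in\operatorname{Lie}T$ with $(h,h)=1$, whose eigenvalues on $\g$ and $E$ are rational. Let $\g_i$ be the eigenspaces of $\ad h$, and put
\[
\fu=\bigoplus_{i>0}\g_i,\qquad \fu^-=\bigoplus_{i<0}\g_i,\qquad \p=\g_0\oplus\fu .
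\]
Then $\fu=\p^\perp$, and $\omega=(h,\cdot)$ is a character of $\p$. We have $\g_0=\C h\oplus\s$, where $\s=\g_0\cap\ker\omega$. We make three assumptions.
\begin{itemize}
\item[(A1)] There is $w\in G$ with $\Ad(w)h=-h$.
\item[(A2)] The largest eigenvalue of $h$ on $E$ is $1$, and its eigenspace is an even line $\C e_+$. The stabilizer of this line in $\g$ is $\p$, which acts on it by $\omega$.
\item[(A3)] There is a number $\rho$ with $\str(\ad x|_\fu)=2\rho\,\omega(x)$ for all $x\in\g_0$.
\end{itemize}
Put $e_-=we_+$. It spans the lowest eigenspace of $h$, the stabilizer of $\C e_-$ is $\g_0\oplus\fu^-$, and $\g_0$ acts on $e_-$ by $-\omega$. Let $e_-^*\in E^*$ take the value $1$ on $e_-$ and vanish on the other eigenspaces. Then $\p$ acts on $e_-^*$ by $\omega$.

\subsection{The contact and conformal cases}\label{cases}
Let $E=\C e_+\oplus W\oplus\C e_-$ carry a non-degenerate even bilinear form for which $e_\pm$ are even, isotropic and orthogonal to $W$. Let $\g$ be the Lie superalgebra preserving this form. Take $(x,y)=\frac12\str(xy)$ and $h=\operatorname{diag}(1,0,-1)$.

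In the \emph{contact case} the form is super skew-symmetric and $W=\C^{2\ell|n}$, with $\ell,n\geq0$. Then
\begin{equation}
\g=\spo(2\ell+2|n),\qquad \s=\spo(2\ell|n),\qquad \rho=\ell+1-\tfrac n2 .
\end{equation}
Here $\fu^-=\g_{-1}\oplus\g_{-2}\cong W\oplus\C$ is a Heisenberg superalgebra. For $\ell=0$ we get $\g\cong\osp(n|2)$ and $\s\cong\mathfrak{so}(n)$.

In the \emph{conformal case} the form is supersymmetric and $W=\C^{m|2r}$, with $m\geq1$ and $r\geq0$. Then
\begin{equation}
\g=\osp(m+2|2r),\qquad \s=\osp(m|2r),\qquad \rho=\tfrac m2-r,
\end{equation}
and $\fu^-=\g_{-1}\cong W$ is abelian.

Assumptions (A1)--(A3) hold in both cases. The Casimir element $\Omega_\s$ of $\s$ acts on $W$ by $\sdim W+1$ in the first case and by $\sdim W-1$ in the second. Thus in both cases
\begin{equation}\label{casW}
\Omega_\s|_W=2\rho-1 .
\end{equation}

\subsection{Further examples}\label{examples}
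Replace $\C e_+$ above by an even isotropic subspace $L$ of dimension $d$, and $E$ by the $d$-th exterior power of the natural module. After rescaling $h$ and the form, the assumptions hold with $\omega=\operatorname{tr}_L$. The only exception occurs when the form is supersymmetric, $W_{\bar0}=0$ and $d$ is odd. These examples include the Minkowski superspaces of dimensions $3$ and $6$.

Next let $\g$ be a simple Lie algebra or a basic classical simple Lie superalgebra, with the minimal grading attached to an even root $\theta$ \cite{KW}. Take $E=\g$, $e_+=e_\theta$ and $h=\theta^\vee/2$. Then (A1) and (A2) follow from the theory of $\mathfrak{sl}(2)$. Assumption (A3) holds because $\s$ kills $\g_1$ and preserves a non-degenerate even form on $\g_{1/2}$. In this way $D(2,1;\alpha)$, $G(3)$ and $F(4)$ act on $\C^{1|4}$, $\C^{1|7}$ and $\C^{1|8}$.

\subsection{Generalized Verma modules}
Let $\C_a$ be the $\p$-module given by the character $a\omega$. For a finite dimensional $\p$-module $V$, always assumed to be $h$-semisimple, put $M(V)=U(\g)\otimes_{U(\p)}V$. We write
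\[
V_k=\C_{k-\rho},\qquad M_k=M(V_k)\qquad(k\in\C),
\]
and denote the generator of $M_k$ by $v_k$.

Let $\Omega$ be the Casimir element of $\g$ plus the constant $\rho^2$. If $\{x_i\}$ is a homogeneous basis of $\fu$ and $\{y^i\}$ is the suitably signed dual basis of $\fu^-$, then (A3) gives
\begin{equation}\label{cas}
\Omega=(h+\rho)^2+\Omega_\s+2\sum_i y^ix_i .
\end{equation}
The \emph{spectrum} of $V$ is the set of eigenvalues of $(h+\rho)^2+\Omega_\s$ on $V$. For example, $V_k$ has spectrum $\{k^2\}$, and $\Omega$ acts on $M_k$ by $k^2$.

\subsection{Densities and differential operators}
Let $F_a$ be the module of $h$-finite vectors in $\Hom_{U(\p)}(U(\g),\C_a)$. It is the graded dual of $M_{\rho-a}$, and there are $\g$-equivariant products $F_a\otimes F_b\to F_{a+b}$. The algebra $A=F_0$ consists of the polynomial functions on the superspace $U^-=\exp\fu^-$, on which $\g$ acts by vector fields. The fields vanishing at a point $g\in\exp\fu^-_{\bar0}\subset G$ form the subalgebra $\Ad(g^{-1})\p$.

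Each $F_a$ is a free $A$-module on one $\fu^-$-invariant generator. Using it to identify $F_a$ with $A$, we find that $x\in\g$ acts by
\begin{equation}\label{action}
\psi\longmapsto x(\psi)+a\,\vartheta_x\psi,
\end{equation}
where $\vartheta_x\in A$ does not depend on $a$. By (A3), the Berezinian of $(\g/\p)^*\cong\fu$ is $\C_{2\rho}$ up to parity. So $F_{2\rho}$ is, up to parity, the module of Berezinian volume forms.

Let $D_{a,b}$ be the $\g$-module of differential operators $F_a\to F_b$ with polynomial coefficients. If $\g$ has a real form containing $h$, one may also take smooth complex coefficients on the real form of $U^-$. Lemma \ref{reduction} shows that the cohomology is the same.

In the conformal case, $F_a$ consists of the fields of conformal dimension $a$. In the contact case, the contact form $\alpha$ generates $F_2$. Hence the usual module of $\lambda$-densities $\psi\alpha^\lambda$ is $F_{2\lambda}$, and the usual module of operators is
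\begin{equation}
\mathfrak D_{\lambda,\mu}=D_{2\lambda,2\mu}.
\end{equation}

\section{Cohomology and generalized Verma modules}

\subsection{Reduction to the isotropy subalgebra}
For finite dimensional $\p$-modules $V,V'$ put
\begin{equation}
[V,V']=H^*\bigl(\p;\Hom(V,M(V'))\bigr)=\Ext^*_{U(\g)}(M(V),M(V')).
\end{equation}
Inflation and cup product make this a graded module over $H^*(\g_0)$. A short exact sequence in either variable gives a long exact sequence of such modules.

The next lemma is proved by Lecomte's argument \cite[Section 3]{Le}; see also \cite[Proposition 4.2]{BM}.

\begin{lemma}\label{reduction}
With polynomial or smooth coefficients,
\[
H^*(\g;D_{a,b})\cong[V_{\rho-b},V_{\rho-a}].
\]
\end{lemma}

\begin{proof}
Put $D=D_{a,b}$. Composing an operator with evaluation at the origin gives a $\p$-homomorphism
\[
\operatorname{ev}:D\longrightarrow D'=M_{\rho-a}\otimes\C_b=\Hom(V_{\rho-b},M_{\rho-a}).
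\]
The operators commuting with $\fu^-$ are the invariant differential operators on the supergroup $U^-$. Hence $D=A\otimes D^{\fu^-}$, with $A$ replaced by the smooth functions in the smooth case, and $\operatorname{ev}$ maps $D^{\fu^-}$ bijectively onto $D'$. The cochain complex of $\fu^-$ with coefficients in functions is the de Rham complex of $U^-$. The Poincar\'e lemma therefore gives $H^q(\fu^-;D)=0$ for $q>0$.

Let $Y$ be a finite dimensional nilpotent $\fu^-$-module. Induction on $\dim Y$ shows that $H^q(\fu^-;\Hom(Y,D))=0$ for $q>0$, and that
\[
\operatorname{ev}:\Hom_{\fu^-}(Y,D)\longrightarrow\Hom(Y,D')
\]
is bijective. Take $Y=\Lambda^i(\g/\fu^-)$, which is $\Lambda^i\p$ as a vector space. By the first assertion and the Hochschild--Serre spectral sequence, the relative complex $C^*(\g,\fu^-;D)$ computes $H^*(\g;D)$. By the second, restriction to $\p$ followed by $\operatorname{ev}$ is an isomorphism of this complex onto $C^*(\p;D')$.
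\end{proof}

\subsection{Vanishing}

\begin{lemma}\label{casimir}
If $V$ and $V'$ have disjoint spectra, then $[V,V']=0$.
\end{lemma}

\begin{proof}
Both modules have finite $\p$-stable filtrations whose factors are killed by $\fu$ and have a single point as spectrum. So we may assume that $V$ and $V'$ are such factors, with spectra $\{c\}\neq\{c'\}$. By \eqref{cas}, a power of $\Omega-c$ kills $M(V)$ and a power of $\Omega-c'$ kills $M(V')$. A central element acts on an Ext group in the same way through either argument. Hence all the Ext groups vanish.
\end{proof}

\begin{lemma}\label{weights}
We have $[V_{k'},V_k]=0$ unless $k-k'\in\mathbb Q_{\geq0}$. The $H^*(\g_0)$-module $[V_k,V_k]$ is free on one generator of degree $0$.
\end{lemma}

\begin{proof}
The element $h\in\p$ acts semisimply on the cochains and trivially on the cohomology, so only cochains of weight zero contribute. All weights lie in $k-k'-\mathbb Q_{\geq0}$. If $k=k'$, the subcomplex of weight zero is $C^*(\g_0;\C)$.
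\end{proof}

The proofs of Lemmas \ref{reduction} and \ref{weights} also give $H^*(\g;A)\cong H^*(\p)\cong H^*(\g_0)$. Since $\operatorname{ev}$ respects multiplication by functions, the action of $H^*(\g_0)$ on $H^*(\g;D_{a,b})$ is the cup product with $H^*(\g;A)$.

By Lemmas \ref{reduction} and \ref{casimir}, $H^*(\g;D_{a,b})$ vanishes unless $a=b$ or $a+b=2\rho$. It remains to find
\begin{equation}
X(k)=[V_{-k},V_k]\cong H^*(\g;D_{\rho-k,\rho+k}).
\end{equation}

\section{Tensor modules and localization}

\subsection{Translation maps}
The tensor identity $M(V')\otimes E^*\cong M(V'\otimes E^*)$ gives an isomorphism of $H^*(\g_0)$-modules
\begin{equation}\label{adj}
[V,V'\otimes E^*]\cong[V\otimes E,V'].
\end{equation}
We shall separate the generalized Verma factors of these tensor modules by means of $\Omega$. (For $\osp(n|2)$ and its natural representation, such a separation by blocks is used in \cite[Section 4]{Lu} to compute irreducible characters.)

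The vectors $e_-^*$ and $e_+$ give inclusions of $\p$-modules
\begin{equation}\label{incl}
V_{k+1}\subset V_k\otimes E^*,\qquad V_{-k}\subset V_{-k-1}\otimes E .
\end{equation}
Define $\tau_k:X(k+1)\to X(k)$ as the composite
\begin{equation}\label{tau}
[V_{-k-1},V_{k+1}]\to[V_{-k-1},V_k\otimes E^*]\cong[V_{-k-1}\otimes E,V_k]\to[V_{-k},V_k].
\end{equation}

Let $S$ be the set of simultaneous eigenvalues $(j,\gamma)$ of $(h,\Omega_\s)$ on $E/\C e_+$. Note that $j<1$. Passing to the dual module and applying $w$ both replace $(j,\gamma)$ by $(-j,\gamma)$. So $S$ is also the set of simultaneous eigenvalues on $E^*/\C e_-^*$. Define finite sets
\begin{equation}
\Sigma_0=\Bigl\{\frac{\gamma+j^2-1}{2(1-j)}\ \Big|\ (j,\gamma)\in S\Bigr\},\qquad
\Sigma=\Sigma_0\cup(-1-\Sigma_0).
\end{equation}

\begin{lemma}\label{translation}
If $k\notin\Sigma$, then $\tau_k$ is an isomorphism.
\end{lemma}

\begin{proof}
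The quotient of the first inclusion in \eqref{incl} has spectrum $\{(k+j)^2+\gamma\mid(j,\gamma)\in S\}$. It contains $(k+1)^2$ only if $k\in\Sigma_0$. The quotient of the second has spectrum $\{(-k-1+j)^2+\gamma\mid(j,\gamma)\in S\}$. It contains $k^2$ only if $-k-1\in\Sigma_0$. By Lemma \ref{casimir} and the long exact sequences, both arrows in \eqref{tau} are bijective.
\end{proof}

\subsection{The semi-invariant}
The $\p$-homomorphism $e_-^*:E\to\C_{-1}$ induces a $\g$-homomorphism $E\to F_{-1}$. Let $\varphi\in F_{-1}=A$ be the image of $e_+$. It is even, and (A2) and \eqref{action} give
\begin{equation}\label{semi}
x(\varphi)=(\vartheta_x+\omega(x))\varphi\qquad(x\in\p).
\end{equation}
Put $N=\dim\fu^-_{\bar0}$. The restriction of $\varphi$ to $\fu^-_{\bar0}\cong\C^N$ is the polynomial
\begin{equation}\label{phi0}
\varphi_0(y)=e_-^*(\exp(y)e_+).
\end{equation}
It is weighted homogeneous of degree $2$, the variables having positive rational weights. Let $B=A[\varphi^{-1}]$, and let $R=\{\varphi_0\neq0\}\subset\C^N$ be the underlying variety of $B$.

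\begin{lemma}\label{frame}
The map $B\otimes\fu\to\Der B$ is bijective.
\end{lemma}

\begin{proof}
Both sides are free $B$-modules of the same rank. So it suffices to show that $\fu$ spans the tangent superspace at each point $g=\exp y$ with $y\in R$. This means $\fu+\Ad(g^{-1})\p=\g$, or equivalently $\Ad(g)\fu+\p=\g$.

Choose a Borel subgroup of $G$ containing $T$ whose Lie algebra lies in $\p$. It preserves $\p$, $\fu$, $\C e_+$ and $\C e_-^*$. By the Bruhat decomposition, $g=b_1\nu b_2$ with $b_1,b_2$ in this subgroup and $\nu$ normalizing $T$. Since $e_-^*(ge_+)\neq0$, we have $e_-^*(\nu e_+)\neq0$. But $\nu e_+$ is an eigenvector of $h$, so it lies in $\C e_-$.

Comparing the stabilizers of the two lines gives $\Ad(\nu)\p=\g_0\oplus\fu^-$. Taking orthogonal complements gives $\Ad(\nu)\fu=\fu^-$. Therefore $\Ad(g)\fu+\p=\Ad(b_1)(\fu^-+\p)=\g$.
\end{proof}

\subsection{The limit of the translation maps}
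For $\sigma\in\C$, let $K_\sigma=F_{2\rho}[\varphi^{-1}]\varphi^\sigma$ be the module of volume forms over $B$ multiplied by the formal power $\varphi^\sigma$. Vector fields act on it by the Lie derivative. We write $K_\sigma^*$ for its full dual.

\begin{lemma}\label{limit}
Suppose that $k+i\notin\Sigma$ for all integers $i\geq0$, and put $\sigma=-\rho-k$. Then $X(k)\cong H^*(\p;K_\sigma^*)$ as $H^*(\g_0)$-modules.
\end{lemma}

\begin{proof}
The $\p$-module $\Hom(V_{-k},M_k)$ is the graded dual of $Q_k=F_{\rho-k}\otimes\C_{-\rho-k}$. The full dual $Q_k^*$ is the product of the same weight spaces. Since only cochains of weight zero contribute,
\[
X(k)=H^*(\p;Q_k^*),
\]
which in each degree is dual to $H_*(\p;Q_k)$.

We claim that $\tau_k$ is dual to the multiplication map $\varphi:Q_k\to Q_{k+1}$. Consider the $\g$-homomorphism
\[
F_{\rho-k}\otimes E\to F_{\rho-k}\otimes F_{-1}\to F_{\rho-k-1}.
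\]
Its transpose $M_{k+1}\to M_k\otimes E^*$ sends $v_{k+1}$, which is evaluation at the origin, to $v_k\otimes e_-^*$. So this transpose induces the first arrow of \eqref{tau}. The last arrow of \eqref{tau} is contraction with $e_+$, and $e_+$ maps to $\varphi$. This proves the claim.

By Lemma \ref{translation}, all maps in the sequence $Q_k\xrightarrow{\varphi}Q_{k+1}\xrightarrow{\varphi}\cdots$ induce isomorphisms in homology. Homology commutes with direct limits, so it remains to identify the limit with $K_\sigma$. By \eqref{action} and \eqref{semi}, an element $x\in\p$ acts on $Q_k=A$ by
\[
x+(\rho-k)\vartheta_x-(\rho+k)\omega(x)=x+2\rho\,\vartheta_x+\sigma\,\frac{x(\varphi)}{\varphi}.
\]
The right side is its action on $K_\sigma$. Applying this with $k+i$ in place of $k$, we see that the maps $Q_{k+i}\to K_\sigma$, $\psi\mapsto\psi\varphi^{\sigma-i}$, are $\p$-homomorphisms. They identify the direct limit with $K_\sigma$.
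\end{proof}

\subsection{Cohomology of the limit}
Let $\Phi=\{\varphi_0=1\}\subset\C^N$ be the Milnor fibre. As $\varphi_0$ is weighted homogeneous, $\varphi_0:R\to\C^*$ is a locally trivial fibration with fibre $\Phi$ and monodromy of finite order. Let $\beta_j(\sigma)$ be the multiplicity of $e^{2\pi i\sigma}$ as an eigenvalue of the monodromy on $H^j(\Phi;\C)$. Since the monodromy is real, $\beta_j(\sigma)=\beta_j(-\sigma)$.

\begin{proposition}\label{milnor}
The $H^*(\g_0)$-module $H^*(\p;K_\sigma^*)$ is free. The degrees of its generators are counted by the polynomial
\begin{equation}\label{gens}
(1+t)\sum_j\beta_j(\sigma)\,t^{N-1-j}.
\end{equation}
\end{proposition}

\begin{proof}
Volume forms are a right module over the differential operators \cite{Pe}, and so is $K=K_\sigma$. Thus we have the Spencer complex
\[
\mathcal S_*=K\otimes_B\Lambda_B^*(\Der B).
\]
It is a quotient of the chain complex of the Lie superalgebra $\Der B$ with coefficients in $K$. Any homomorphism $\mathfrak a\to\Der B$ of Lie superalgebras therefore gives a chain map $C_*(\mathfrak a;K)\to\mathcal S_*$. This map is an isomorphism whenever $B\otimes\mathfrak a\to\Der B$ is bijective.

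First let $\mathfrak a$ be spanned by the partial derivatives in the even coordinates $z_1,\dots,z_N$ and the odd coordinates $\xi_1,\xi_2,\dots$. We have $\varphi=\varphi_0(1+\eta)$ with $\eta\in B$ even and nilpotent, so $(1+\eta)^\sigma$ is a unit of $B$. Hence, as an $\mathfrak a$-module and up to parity,
\[
K\cong\C[R]\varphi_0^\sigma\otimes\Lambda(\xi).
\]
The second factor is free of rank one over the enveloping algebra $\Lambda(\partial_\xi)$ of the odd derivatives. Its homology is therefore one dimensional and lies in degree $0$. The Koszul complex of the first factor is the de Rham complex of the connection $d+\sigma\,d\varphi_0/\varphi_0$ on $R$, with degrees reversed. This connection is regular. By the comparison theorem \cite[II.6.2]{De}, its algebraic de Rham cohomology equals the cohomology of its local system $\mathcal L$ of horizontal sections. So
\[
H_i(\mathcal S_*)\cong H^{N-i}(R;\mathcal L).
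\]
The Wang sequence of $R\to\C^*$ gives $\dim H^j(R;\mathcal L)=\beta_j(\sigma)+\beta_{j-1}(\sigma)$. Thus $H_*(\mathcal S_*)$ has Poincar\'e polynomial \eqref{gens}.

Next take $\mathfrak a=\fu$ and $\mathfrak a=\p$. By Lemma \ref{frame}, the composite
\[
C_*(\fu;K)\longrightarrow C_*(\p;K)\longrightarrow\mathcal S_*
\]
is an isomorphism. Dualizing, we find that $H^*(\fu;K^*)$ has Poincar\'e polynomial \eqref{gens}, and that the restriction $H^*(\p;K^*)\to H^*(\fu;K^*)$ is surjective. In particular, $\g_0$ acts trivially on $H^*(\fu;K^*)$.

The Hochschild--Serre spectral sequence of the ideal $\fu\subset\p$ therefore has second page $H^*(\g_0)\otimes H^*(\fu;K^*)$. Its differentials are $H^*(\g_0)$-linear, and by the surjectivity they vanish on $1\otimes H^*(\fu;K^*)$. So the sequence degenerates, and lifts of a basis of $H^*(\fu;K^*)$ generate $H^*(\p;K^*)$ freely.
\end{proof}

\section{Cohomology formulae}

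We write $P_{a,b}(t)=\sum_i\dim H^i(\g;D_{a,b})\,t^i$. Note that $P_{\g_0}(t)=(1+t)P_\s(t)$. For ortho-symplectic $\s$, the factor $P_\s(t)$ was computed by Fuks and Leites \cite{FL}; its value is not used in our proofs.

\subsection{The general case}

\begin{theorem}\label{general}
Let $\g$ be as in Section \ref{setting}.
\begin{enumerate}
\item For every $a\in\C$, we have $P_{a,a}(t)=(1+t)P_\s(t)$.
\item If $a\neq b$, then $P_{a,b}(t)=0$ unless $(a,b)=(\rho-k,\rho+k)$ for a rational number $k>0$.
\item If $k+i\notin\Sigma$ for all integers $i\geq0$, then $H^*(\g;D_{\rho-k,\rho+k})$ is free over $H^*(\g_0)$, and
\begin{equation}\label{main}
P_{\rho-k,\rho+k}(t)=(1+t)^2P_\s(t)\sum_j\beta_j(\rho+k)\,t^{N-1-j}.
\end{equation}
\end{enumerate}
These statements cover all but finitely many pairs $(a,b)\in\C^2$.
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Lemmas \ref{reduction}--\ref{weights}. Part (3) follows from Lemma \ref{limit} and Proposition \ref{milnor}. As $\Sigma$ is finite, the hypothesis of (3) fails for only finitely many $k>0$.
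\end{proof}

\begin{remark}
For the three exceptional superalgebras in Section \ref{examples} we have $N=1$, and $\varphi_0$ is a nonzero multiple of $z^2$. So for all but finitely many $k>0$, the series $P_{\rho-k,\rho+k}(t)$ equals $(1+t)^2P_\s(t)$ if $2(\rho+k)\in\Z$, and vanishes otherwise.
\end{remark}

\subsection{The remaining weights}
From now on we are in the contact or the conformal case. Then $2\rho\in\Z$. Put
\begin{equation}
\kappa=\max(\rho,1-\rho)\geq\tfrac12,
\end{equation}
so that $\kappa+\Z=\rho+\Z=-\rho+\Z$. By \eqref{casW}, the set $S$ consists of $(-1,0)$ and, if $W\neq0$, of $(0,2\rho-1)$. When $W=0$ we have $\rho=1$. Hence in all cases
\begin{equation}\label{Sigma}
\Sigma=\{0,\,-1,\,\kappa-1,\,-\kappa\}.
\end{equation}
The only weights left open by Theorem \ref{general} are those with $k\in\kappa+\Z$ and $0<k<\kappa$.

\begin{lemma}\label{small}
Let $k\in\kappa+\Z$ and $0<k<\kappa$. In the conformal case with $k\in\Z$, the module $X(k)$ is free over $H^*(\g_0)$ on two generators, of degrees $0$ and $1$. In all other cases $X(k)=0$.
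\end{lemma}

\begin{proof}
We have $\kappa\geq\frac32$. If $k\notin\Z$, then none of $-\frac12,\frac12,\dots,k-1$ lies in $\Sigma$. Lemmas \ref{translation} and \ref{weights} give $X(k)\cong X(-\frac12)=0$.

Let $k\in\Z$. Then $\rho$ is an integer different from $0$ and $1$, and $X(k)\cong X(1)$ by Lemma \ref{translation}. There are exact sequences of $\p$-modules
\[
0\to V_1\to V_0\otimes E\to V\to0,\qquad 0\to V_0\otimes W\to V\to V_{-1}\to0 .
\]
The spectrum of $V_0\otimes W$ is $\{2\rho-1\}$, which does not contain $1$. So $[V,V_1]\cong X(1)$ by Lemma \ref{casimir}. The module $V_1\otimes E^*$ maps onto $V_0$, and the kernel has spectrum $\{4,2\rho\}$, which does not contain $0$. So \eqref{adj} and Lemma \ref{casimir} give $[V_0\otimes E,V_1]\cong[V_0,V_0]$. We obtain a long exact sequence of $H^*(\g_0)$-modules
\[
\cdots\to X^i(1)\to[V_0,V_0]^i\xrightarrow{\ \pi\ }[V_1,V_1]^i\to X^{i+1}(1)\to\cdots .
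\]
By Lemma \ref{weights}, the source and the target of $\pi$ are both free on one generator of degree $0$. Thus $\pi$ is either bijective or zero. If $X^0(1)=0$, it is bijective and $X(1)=0$. Otherwise it is zero, and $X(1)$ is free on generators of degrees $0$ and $1$.

Now $X^0(1)$ consists of the vectors $uv_1\in M_1$ killed by $\s$ and $\fu$, where $u\in U(\fu^-)$ has degree $-2$. We examine the two cases.

\emph{The contact case.} As an $\s$-module, the part of $U(\fu^-)$ of degree $-2$ is $\g_{-2}\oplus S^2W$, and $S^2W\cong\s$. The centre of $\s$ is zero unless $W=\C^{0|2}$, which is excluded by $\rho\neq0$. So $u\in\g_{-2}$. Also $W\neq0$, because $\rho\neq1$. If $u\neq0$, then $\ad u:\g_1\to\g_{-1}$ is bijective, and $xuv_1=[x,u]v_1\neq0$ for every nonzero $x\in\g_1$. Hence $X^0(1)=0$.

\emph{The conformal case.} Here $W\neq\C^{2|0}$, because $\rho\neq1$. So $W$ is a simple $\s$-module. Fix an even $\s$-isomorphism $\iota:\fu\to\fu^-$ and put
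\[
\Delta=\sum_i y^i\iota(x_i)\in U(\fu^-)=S(\fu^-).
\]
The tensor $\sum_iy^i\otimes\iota(x_i)$ is a nonzero multiple of the inverse of the form on $W$. It is $\s$-invariant and supersymmetric, so $\Delta$ is a nonzero $\s$-invariant. By Schur's lemma, there is a scalar $c$ with $x\Delta v_1=c\,\iota(x)v_1$ for all $x\in\fu$.

The element $\Omega$ acts on $M_1$ by $1$, while $h+\rho$ acts on $\Delta v_1$ by $-1$. So \eqref{cas} gives $\Delta v_1=\Delta v_1+2c\,\Delta v_1$. Thus $c=0$, and $\Delta v_1$ is a nonzero element of $X^0(1)$.
\end{proof}

\subsection{The contact case}

\begin{theorem}\label{contact}
Let $\ell,n\geq0$, $\g=\spo(2\ell+2|n)$ and $\s=\spo(2\ell|n)$. Call $(\lambda,\mu)$ \emph{resonant} if
\begin{equation}\label{res}
(\lambda,\mu)=\Bigl(-\frac j2,\ \ell+1+\frac{j-n}2\Bigr)\quad\text{for an integer }j\geq\max(0,\,n-2\ell-1).
\end{equation}
Then for all $\lambda,\mu\in\C$, the module $H^*(\g;\mathfrak D_{\lambda,\mu})$ is free over $H^*(\g_0)$, and
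\begin{equation}
\sum_i\dim H^i(\g;\mathfrak D_{\lambda,\mu})\,t^i=
\begin{cases}
(1+t)P_\s(t),&\text{if }\lambda=\mu;\\
t^{2\ell}(1+t)^2P_\s(t),&\text{if $(\lambda,\mu)$ is resonant};\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Here $N=2\ell+1$. Since the form on $W_{\bar0}$ is skew-symmetric, $y^2e_+=0$ for every even $y\in\g_{-1}$. By \eqref{phi0}, $\varphi_0$ is then the linear coordinate along $\g_{-2}$, and $\Phi\cong\C^{2\ell}$. So the sum in \eqref{main} equals $t^{2\ell}$ if $k\in\kappa+\Z$, and vanishes otherwise.

Together with Theorem \ref{general} and Lemma \ref{small}, this determines $X(k)$ for every $k\neq0$. It has series $t^{2\ell}(1+t)^2P_\s(t)$ if $k\in\kappa+\Z_{\geq0}$, and is zero otherwise. Putting $k=\rho+j$ and $(2\lambda,2\mu)=(\rho-k,\rho+k)$ turns this condition into \eqref{res}.
\end{proof}

\subsection{The conformal case}
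By Lemma \ref{reduction}, the next theorem applies to $\osp(p+1,q+1|2r)$ acting on $\R^{p+q|2r}$, in any signature with $p+q=m$.

\begin{theorem}\label{conformal}
Let $m\geq1$, $r\geq0$, $\g=\osp(m+2|2r)$, $\s=\osp(m|2r)$ and $\rho=\frac m2-r$. Put $\varepsilon(k)=1$ if $k\in\Z_{>0}$, and $\varepsilon'(k)=1$ if $k-\max(\rho,1-\rho)\in\Z_{\geq0}$; let each of them be zero otherwise. Then for all $a,b\in\C$, the module $H^*(\g;D_{a,b})$ is free over $H^*(\g_0)$. We have $P_{a,a}(t)=(1+t)P_\s(t)$ and
\begin{equation}
P_{\rho-k,\rho+k}(t)=\bigl(\varepsilon(k)+\varepsilon'(k)t^{m-1}\bigr)(1+t)^2P_\s(t)\qquad(k\neq0).
\end{equation}
For all other pairs $(a,b)$ the cohomology vanishes.
\end{theorem}

\begin{proof}
Here $N=m$, and $\varphi_0$ is a non-degenerate quadratic form by \eqref{phi0}. So $\Phi$ retracts onto the sphere $S^{m-1}$, and the monodromy is the antipodal map. The constants in $H^0(\Phi)$ have eigenvalue $1$. They contribute $t^{m-1}$ to the sum in \eqref{main} exactly when $k\in\kappa+\Z$. The reduced cohomology lies in degree $m-1$ and has eigenvalue $(-1)^m=e^{2\pi i\rho}$. It contributes $1$ exactly when $k\in\Z$.

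This gives the stated formula whenever Theorem \ref{general} applies. In the remaining cases $\varepsilon'(k)=0$, and the formula is Lemma \ref{small}.
\end{proof}

\subsection{The superline $\R^{1|n}$}
Recall that
\[
P_{\mathfrak{so}(2d+1)}(t)=\prod_{i=1}^{d}(1+t^{4i-1}),\qquad
P_{\mathfrak{so}(2d)}(t)=(1+t^{2d-1})\prod_{i=1}^{d-1}(1+t^{4i-1}).
\]

\begin{corollary}\label{line}
Let $n\geq1$. The Poincar\'e polynomial of $H^*(\osp(n|2);\mathfrak D_{\lambda,\mu})$ is
\[
\begin{cases}
(1+t)P_{\mathfrak{so}(n)}(t),&\text{if }\lambda=\mu;\\
(1+t)^2P_{\mathfrak{so}(n)}(t),&\text{if }(\lambda,\mu)=\bigl(-\frac{j+n-2}2,\frac j2\bigr)\text{ with }j\in\Z_{\geq1};\\
0,&\text{otherwise.}
\end{cases}
\]
For $n\geq3$, the space $H^2$ is one dimensional at the resonant weights and zero elsewhere. The cup product with a generator of $H^1(\osp(n|2);A)$ maps $H^1$ onto $H^2$.
\end{corollary}

\begin{proof}
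Take $\ell=0$ in Theorem \ref{contact}. For $n\geq3$ we have $\dim H^1(\g_0)=1$ and $H^2(\g_0)=0$. At a resonant weight the cohomology is free over $H^*(\g_0)\cong H^*(\g;A)$ on generators of degrees $0$ and $1$. This gives the statements about $H^2$.
\end{proof}

For $n=2$ the two polynomials are $(1+t)^2$ and $(1+t)^3$, as in \cite{BM}. For $n\geq3$ the coefficient of $t$ agrees with the theorem of Ben Fraj, Jabeur and Safi, and the corollary shows that the obstruction classes found in \cite{BB2} span the whole second cohomology.

\end{document}
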